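\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathsf{E}_x}
\newcommand{\Ey}{\mathsf{E}_y}
\newcommand{\opT}{\mathsf{T}}
\newcommand{\opR}{\mathsf{R}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

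\title{The query complexity of Metropolized Markov chains for well-conditioned log-concave targets is $d^{1/4}$ up to logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lower bounds for Metropolis-adjusted samplers have been proved for one family of proposals at a time, leaving open whether a better proposal could remove the polynomial dependence on the dimension $d$. It is shown that none can. Consider any accept-reject-based sampler whose accepted moves can be retraced through the same query points, as in Metropolis-Hastings, Hamiltonian Monte Carlo, and other involutive schemes. On some target with condition number at most $2$, it needs order $d^{1/4}/\sqrt{\log d}$ queries to mix from a warm start, even if each query returns derivatives of all orders. A reversible sampler of this kind is constructed which uses order $d^{1/4}\log^3 d$ evaluations of the potential and its gradient, so the exponent is sharp. Unrestricted algorithms are known to need only $d^{o(1)}$ queries, and hence the Metropolis adjustment has a polynomial price. It also follows that the Metropolis-adjusted Langevin algorithm is optimal in $d$, up to logarithms, among reversible Metropolized samplers making a bounded number of queries per iteration.
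\end{abstract}

\section{Introduction}

The Metropolis-Hastings adjustment \cite{Metropolis,Hastings,Tierney} turns a proposal into a Markov chain which leaves the target exactly invariant. With auxiliary variables and involutions, the same device underlies Hamiltonian Monte Carlo (HMC), the No-U-Turn sampler, multiple-try methods, and many non-reversible chains \cite{ALL,Neklyudov}. Much of the design of Markov chain Monte Carlo algorithms is a search for proposals which travel far and are still accepted. The goal here is to determine how much that search can gain in high dimensions on the standard benchmark of strongly log-concave targets with a Lipschitz log-density gradient.

Particular algorithms are well understood. For a fixed condition number, the Metropolis-adjusted Langevin algorithm (MALA) has worst-case mixing time $d^{1/2}$ from a warm start, up to logarithms \cite{ChewiMALA,Wu}, and randomizing its step size gives a spectral gap of the corresponding size \cite{Qin}. Metropolized HMC attains $d^{1/4}$ under an additional bound on third derivatives \cite{ChenGatmiry,ZAC}. Lower bounds are available for MALA and leapfrog HMC \cite{ChewiMALA,LST,Wu}, for an adjusted kinetic Langevin scheme \cite{BouRabee}, and for multiproposal methods in terms of their underlying proposal \cite{Pozza}. Each of these yields a dimension dependence only after the form of the proposal has been specified. Lee, Shen, and Tian \cite{LST} present their results as a step toward bounds which do not depend on the algorithm.

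Meanwhile, the fastest known samplers have dispensed with the adjustment. Rejection sampling on path space gives complexity $d^{1/3}$ \cite{CCRZ}, and proximal event-driven methods give $d^{1/4}$ from a warm start \cite{ProxBPS,Yuan}. For potentials with Hessian between $I_d$ and $2I_d$, it is now known that $C_\epsilon d^{\epsilon}$ first-order queries suffice to reach total variation error $1/10$, for every $\epsilon>0$ \cite{OpenAI}. Thus no polynomial lower bound holds for all algorithms. The remaining question is whether such methods can be Metropolized, or whether the adjustment itself forces a power of $d$, and if so which power.

The answer given below is $d^{1/4}$. On a suitable target, a Metropolized move computed from $N$ queries is almost never accepted if its length exceeds a constant multiple of $Nd^{1/4}\sqrt{\log d}$. The queries may be adaptive and random in number, they may return all derivatives, and the acceptance probability is supplied free of charge. Lower bounds on convergence in total variation and Wasserstein distance follow. Conversely, a Metropolized sampler using only values and gradients attains the exponent $1/4$ with no assumption on third derivatives.

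The starting point is an argument of Brown and Jones \cite{BrownJones}. They bound the acceptance probability $A(x)$ through the density of the \emph{reverse} proposal \cite[Section 5.3]{BrownJones}, and then use the fact that a rejecting chain stays where it is to obtain the total variation lower bound $[1-A(x)]^t$ and a Wasserstein counterpart. Both steps are modified here. The reverse proposal density is replaced by the law of the entire set of queries made by the reverse move, and staying at a point is replaced by staying in a ball. The main technical contribution is a statistic of the query set which changes sign when a move is reversed, yet is positive for nearly every long move that any algorithm can propose. The hard target is a Gaussian with a random oscillating perturbation. Deterministic oscillations at the same scale appear in \cite{ChewiMALA}, and random rough targets were used to study optimal scaling in \cite{Vogrinc}.

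The matching sampler takes its geometry from the proximal bouncy particle sampler of Chen, Chewi, Lu, and Zhang \cite{ProxBPS}. Their implementation uses truncated Poisson thinning and approximate conditional sampling, so it is not exactly invariant. What is new in the upper bound is that the same exponent can be reached by an exact involution.

Section~\ref{sec:model} defines the class of samplers. The lower bounds are stated in Section~\ref{sec:lower} and the matching sampler in Section~\ref{sec:upper}. Section~\ref{sec:applications} gives consequences, and Section~\ref{sec:final} discusses limitations. The longer proofs are in the appendices.

\section{Metropolized Markov chains}
\label{sec:model}

Write $|\cdot|$ for the Euclidean norm and $\gamma$ for the standard Gaussian law on $\R^d$. The letters $c,C$ denote positive universal constants which may change between appearances, and $d$ is always assumed to exceed a universal constant. Let
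\[
\F_d=\{f\in C^\infty(\R^d): I_d\preceq\nabla^2f\preceq 2I_d,\ \nabla f(0)=0\},
\qquad \Pi_f(dx)\propto e^{-f(x)}dx .
\]
A probability measure $\mu$ is $\beta$-warm if $\mu\le\beta\Pi_f$.

A \emph{query} at $z$ returns $f(z)$ and all partial derivatives of $f$ at $z$. A \emph{query procedure} receives a point $x$ and a random seed $\omega$ whose law depends on neither $x$ nor $f$. It queries $z_1=x$ and then $z_2,z_3,\dots$, and upon stopping it outputs one of the queried points $x'$. Each of its decisions is a measurable function of $x$, $\omega$, and the answers so far, and it must stop almost surely when $f\in\F_d$. Let $Z$ be the set of queried points and $N$ its cardinality. The \emph{trace} of the run and its \emph{reversal} are
\[
\tau=(x,x',Z),\qquad \tau^\dagger=(x',x,Z).
\]
Let $\Gamma_f$ be the law of $\tau$ when $x\sim\Pi_f$.

An accept-reject-based sampler proposes $x'$ by a query procedure and accepts it with probability $a_f(x,\omega)$. Its kernel is
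\[
P_f(x,B)=\E\left[a_f(x,\omega)\one\{x'\in B\}\right]+\left[1-\E a_f(x,\omega)\right]\delta_x(B).
\]
The measurable function $a_f$ may depend on $f$ in any way. The \emph{accepted flow} is the measure on traces defined by
\[
\Lambda_f(B)=\E\left[a_f(x,\omega)\one\{\tau\in B\}\right],\qquad x\sim\Pi_f .
\]

\begin{assumption}
\label{as:main}
For every $f\in\F_d$, the law $\Pi_f$ is invariant for $P_f$. Moreover, there is a query procedure, with trace laws $\Gamma'_f$, such that for every $f\in\F_d$ and every measurable set $B$ of traces,
\begin{equation}
\label{eq:retrace}
\Lambda_f(B)\le\Gamma'_f(B^\dagger).
\end{equation}
\end{assumption}

A sampler satisfying Assumption~\ref{as:main} is called \emph{Metropolized}. Condition \eqref{eq:retrace} is the familiar inequality $\pi(x)q(x,x')a(x,x')\le\pi(x')q(x',x)$ with the intermediate points recorded. It is a weak form of what is called super-detailed balance in molecular simulation \cite{FrenkelSmit}. The reverse procedure may differ from the forward one and may visit $Z$ in any order. The cost of an iteration is measured by
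\[
K_p=1\vee\sup_{f\in\F_d}\left(\int N^p\,d\Lambda_f\right)^{1/p},\qquad p=1,2 .
\]
Only accepted moves are charged, which strengthens the lower bounds.

The usual auxiliary variable construction \cite{Tierney,ALL,Neklyudov} produces Metropolized samplers.

\begin{proposition}
\label{prop:involutive}
Suppose an auxiliary variable $u\sim\rho_f(x,\cdot)$ is drawn using queries, $\Phi_f$ is a measurable involution of the pairs $w=(x,u)$, and the first component of $\Phi_f(w)$ is accepted with probability $a_f(w)$. Suppose the measure $a_f(w)\Pi_f(dx)\rho_f(x,du)$ is invariant under $\Phi_f$. Finally, suppose a deterministic algorithm computes $\Phi_f(w)$ from $w$ by querying a finite set $D_f(w)$ which contains $x$ and all points queried in drawing $u$. Then the sampler is reversible and Metropolized, with $K_p\le2\sup_f(\E[(\#D_f(w))^p])^{1/p}$, where $w\sim\Pi_f(dx)\rho_f(x,du)$.
\end{proposition}

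\begin{proof}
Draw $u$ and run the deterministic algorithm at both $w$ and $\Phi_f(w)$. Then $Z=D_f(w)\cup D_f(\Phi_f(w))$, so the trace is a function of $w$ with $\tau(\Phi_f(w))=\tau(w)^\dagger$. The assumed invariance gives $\Lambda_f(B)=\Lambda_f(B^\dagger)\le\Gamma_f(B^\dagger)$, which implies both reversibility and \eqref{eq:retrace}. It also shows that $\#D_f(w)$ and $\#D_f(\Phi_f(w))$ have the same moments over accepted moves.
\end{proof}

\begin{example}
\label{ex:standard}
If the proposal density $q(x,\cdot)$ is determined by the derivatives of $f$ at $x$, take $u=x'$ and let $\Phi_f$ exchange $x$ and $x'$. Then $N\le2$. This covers random walk and independence samplers, MALA, and their preconditioned and manifold variants, with either the Metropolis or the Barker acceptance rule. For HMC with any explicit reversible integrator, $u$ holds the momentum and any random tuning parameters, and $D_f(w)$ is the numerical trajectory. For multiple-try and delayed rejection methods, $u$ lists the trial points. Further involutive representations are collected in \cite{ALL,Neklyudov}.
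\end{example}

\section{Lower bounds}
\label{sec:lower}

\subsection{Acceptance of long moves}

\begin{theorem}
\label{thm:speed}
For every Metropolized sampler there is an $f\in\F_d$ such that
\[
\Lambda_f\left(|x'-x|\ge C\,N\,d^{1/4}\sqrt{\log d}\right)\le d^{-2}.
\]
\end{theorem}

The hard potential is a quadratic plus many smooth steps of random height, each rising across a thin slab. A long move with few queries jumps over many slabs which contain no query. Let $U$ be the contribution of these slabs to $f(x')-f(x)$. A point drawn from the target tends to lie on the low side of each step, so $U$ has a positive bias. Derivatives reveal nothing directly about unvisited slabs, and $N$ function values are too few to select against the bias. Hence $U>0$ with high probability for both the forward and the reverse procedure. Since reversal changes the sign of $U$, condition \eqref{eq:retrace} forces the move to be rejected.

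The proof has some slack. It remains valid if the right side of \eqref{eq:retrace} is replaced by $\int_{B^\dagger}d^{N}\,d\Gamma'_f$. However, the condition cannot be dropped.

\begin{example}
\label{ex:needed}
Use the output law $q$ of the algorithm in \cite{OpenAI} as an independence proposal, and let the exact Metropolis-Hastings ratio be supplied for free. The law of accepted pairs dominates $(q\wedge\Pi_f)^{\otimes2}$, which has mass at least $0.81$. So moves of length of order $\sqrt d$ are accepted after $C_\epsilon d^\epsilon$ queries. Proposition~\ref{prop:involutive} does not apply, because the density of $q$ is an average over all query points that the algorithm might have used.
\end{example}

\subsection{Total variation and Wasserstein distances}

Let $\W_1$ be the Wasserstein distance of order one for the Euclidean metric. A lower bound on $\W_1$ also bounds the Wasserstein distances of higher order.

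\begin{theorem}
\label{thm:mixing}
For every Metropolized sampler there are $f\in\F_d$ and a $2$-warm $\mu$ such that, for all $t\ge1$ and with $\epsilon_t=CtK_1d^{-1/4}\sqrt{\log d}$,
\begin{equation}
\label{eq:mixing}
\norm{\mu P_f^t-\Pi_f}_{\mathrm{TV}}\ge\frac12-\sqrt{\epsilon_t},
\qquad
\W_1(\mu P_f^t,\Pi_f)\ge\frac25-\epsilon_t .
\end{equation}
\end{theorem}

The proof uses only the stationary law of a single step. It therefore also applies to a chain which carries a momentum or another persistent variable and has invariant law $\Pi_f\otimes\rho$, with $\rho$ free of $f$. It is enough that one position update be Metropolized when that variable is regarded as part of the seed. Then \eqref{eq:mixing} holds for the position marginal of the chain started from $\mu\otimes\rho$.

\subsection{Reversible chains}

A reversible chain spreads at most diffusively, which gives a stronger bound when iterations are cheap. Let $\mathrm{Gap}(P_f)$ be the infimum of $\ip{g}{(I-P_f)g}/\Var(g)$ over nonconstant $g\in L^2(\Pi_f)$.

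\begin{theorem}
\label{thm:reversible}
For every reversible Metropolized sampler there are $f\in\F_d$ and a $2$-warm $\mu$ such that
\[
\mathrm{Gap}(P_f)\le CK_2^2\,d^{-1/2}\log d
\]
and \eqref{eq:mixing} holds with $\epsilon_t=C\sqrt t\,K_2d^{-1/4}\sqrt{\log d}$.
\end{theorem}

\section{A matching upper bound}
\label{sec:upper}

\subsection{The sampler}

The Gaussian anchor, its reflection, the random reference gradient, and the half-turn below follow \cite{ProxBPS}. The Poisson bounces used there are replaced by a discrete billiard inside a slice, in the manner of reflective slice sampling \cite{Neal} and the discrete bouncy particle sampler \cite{Sherlock}. Most billiard steps are skipped by a rule similar to sphere tracing \cite{Hart}, and a reversibility check as in \cite{Zappa} keeps the algorithm exact.

Fix an integer $\ell\ge C_0\log d$, where $C_0$ is a large universal constant. For a small universal constant $c_0$, set
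\[
h=\eta^2=\frac{c_0}{\ell\sqrt d},\qquad J=\ell d^2,\qquad\delta=\frac{\pi}{J}.
\]

\paragraph{Local coordinates.}
For $v\in\R^d$, the \emph{anchor} is $y=x+\eta v$. Iterate $y_0=y$ and $y_{i+1}=y-h\nabla f(y_i)$, and let $\hat y$ be the first $y_i$ with $|y_{i+1}-y_i|\le\eta$. For $\zeta\in\R^d$, define
\[
G=\nabla f(\hat y+\eta\zeta),\qquad \bar x=y-hG,\qquad u=\frac{x-\bar x}{\eta},\qquad V(u)=f(\bar x+\eta u)-\eta\,G\cdot u .
\]
If $(x,v,\zeta)\sim\Pi_f\otimes\gamma\otimes\gamma$, then the law of $u$ given $(y,\zeta)$ is $\nu(du)\propto e^{-V(u)}\gamma(du)$.

\paragraph{The billiard.}
Draw $p\sim\gamma$ and $\sigma\sim\mathrm{Exp}(1)$, and set $L=V(u)+\sigma$. Given $(y,\zeta,L)$, the law of $z=(u,p)$ is the normalized restriction of $\gamma\otimes\gamma$ to $\Sigma=\{(u,p):V(u)<L\}$. Let
\[
O(u,p)=(u\cos\delta+p\sin\delta,\,-u\sin\delta+p\cos\delta),\qquad F(u,p)=(u,-p),
\]
and write $u_+$ for the first component of $O(u,p)$. Let $R_u=I_d-2n_un_u^T$, where $n_u=\nabla V(u)/|\nabla V(u)|$, and $n_u=0$ if the gradient vanishes. Call $(u,p)\in\Sigma$ \emph{blocked} if $V(u_+)\ge L$, and define
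\begin{equation}
\label{eq:step}
S(u,p)=
\begin{cases}
O(u,p), &\text{if $(u,p)$ is not blocked},\\
(u,R_up), &\text{if $(u,p)$ and $(u,-R_up)$ are both blocked},\\
(u,-p), &\text{otherwise}.
\end{cases}
\end{equation}
Put $H^0=FS^J$. This map is too expensive to evaluate directly.

\paragraph{Skipping.}
Define $\hat H$ as follows. Start a counter at $j=J$ and perform rounds until $j=0$. In each round compute the \emph{slack} $\sigma'=L-V(u)$ at the current point, fail if $\sigma'\le0$, and set $k=\min\{j,\lfloor\sigma'/(2\delta)\rfloor\}$. If $k\ge1$, apply $O^k$ and decrease $j$ by $k$. Otherwise apply $S$ and decrease $j$ by one. At the end apply $F$, and fail if the result is outside $\Sigma$. Set $H(z)=\hat H(z)$ if neither $\hat H(z)$ nor $\hat H(\hat H(z))$ fails and $\hat H(\hat H(z))=z$. Otherwise set $H(z)=z$.

A \emph{half-turn} replaces $(u,p)$ by $H(u,p)$ while keeping $(y,\zeta,L)$ fixed, and then recovers $x=\bar x+\eta u$, $v=(y-x)/\eta$, and $\sigma=L-V(u)$.

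\paragraph{One iteration.}
With probability $1/2$ the chain stays at $x$. Otherwise it draws $v\sim\gamma$ and makes one of the following moves, chosen with equal probability.
\begin{enumerate}
\item \emph{Long move.} Draw $k\ge0$ with probability $\eta(1-\eta)^k$. Perform $k$ half-turns, each with fresh $(\zeta,p,\sigma)$, replacing $v$ by $-v$ between consecutive half-turns.
\item \emph{Short move.} Draw $\zeta,p\sim\gamma$. With $(y,\zeta)$ fixed, exchange $u$ and $p$ with probability $1\wedge e^{V(u)-V(p)}$, and recover $x$.
\end{enumerate}

\subsection{Convergence}

\begin{theorem}
\label{thm:upper}
Let $\beta\ge1$, $\varepsilon\in(0,1)$, and $\ell=\lceil C_0\log(d\beta/\varepsilon)\rceil$. The sampler above is reversible and Metropolized, and uses only $f$ and $\nabla f$. Both $K_1$ and the expected number of queries per iteration in stationarity are at most $Cd^{1/4}\ell^{3/2}$. For every $f\in\F_d$, every $\beta$-warm $\mu$, and every $t\ge C\ell^{3/2}$,
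\[
\norm{\mu P_f^t-\Pi_f}_{\mathrm{TV}}\le\varepsilon .
\]
\end{theorem}

Warmness is preserved by the chain, so the expected total number of queries from $\mu$ is at most $C\beta d^{1/4}\ell^3$.

\section{Applications}
\label{sec:applications}

\subsection{The price of the Metropolis adjustment}

Let $\mathcal Q_d$ be the infimum of $tK_1$ over all Metropolized samplers and all $t$ such that $\norm{\mu P_f^t-\Pi_f}_{\mathrm{TV}}\le1/4$ for every $f\in\F_d$ and every $2$-warm $\mu$.

\begin{corollary}
Whether queries return only values and gradients or derivatives of all orders,
\[
c\,\frac{d^{1/4}}{\sqrt{\log d}}\le\mathcal Q_d\le C\,d^{1/4}\log^3d .
\]
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:mixing} with Theorem~\ref{thm:upper} for $\beta=2$ and $\varepsilon=1/4$.
\end{proof}

On the same class, unrestricted algorithms have dimension exponent zero \cite{OpenAI}. Thus no sampler with exponent below $1/4$ can be put in the form of Proposition~\ref{prop:involutive} without a polynomial loss.

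\subsection{Samplers with a bounded cost per iteration}

MALA with a uniformly randomized step size has spectral gap at least $c(d\log d)^{-1/2}$ on $\F_d$ \cite{Qin}. By Theorem~\ref{thm:reversible}, no reversible Metropolized sampler with bounded $K_2$ improves this worst-case gap by more than a factor of order $(\log d)^{3/2}$. Likewise, all such samplers need order $d^{1/2}/\log d$ iterations from some warm start, which MALA matches up to logarithms \cite{ChewiMALA,Wu}. In particular, Hessian information, non-Gaussian proposals, and higher-order discretizations cannot improve the exponent on this class.

Non-reversibility can gain at most a square root. For example, the adjusted kinetic Langevin chain of \cite{BouRabee} has $Z=\{x,x'\}$ and a symmetric accepted flow. The remark after Theorem~\ref{thm:mixing} shows that it needs order $d^{1/4}/\sqrt{\log d}$ steps on $\F_d$ for every choice of step size and friction. The bound obtained from Gaussian targets in \cite[Proposition 2.4]{BouRabee} is of order $d^{1/6}$.

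\section{Final remarks}
\label{sec:final}

The results determine the exponent of $d$ at a fixed condition number. They leave a gap of $(\log d)^{7/2}$ and do not address the joint dependence on the condition number. The hard target has large third derivatives, so smoother classes may have a smaller exponent.

Assumption~\ref{as:main} is stronger than exact invariance. A Bernoulli factory used only for the accept-reject decision is covered, since $a_f$ is unrestricted. Samplers whose validity depends on averaging over random queries inside the proposal, such as Poisson thinning, need not satisfy \eqref{eq:retrace}, and no claim is made about them. It remains open whether exact invariance together with a deterministic bound on all queries, including those used for acceptance, forces a polynomial cost.

\appendix

\section{Proofs for Section~\ref{sec:lower}}

\subsection{The hard targets}

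Let $\theta_1,\dots,\theta_M\in\{-1,1\}^d$ be such that, for uniformly random $j$, any four coordinates of $\theta_j$ are independent uniform signs. One can take $M\le(2d)^4$ by evaluating all polynomials of degree at most three at $d$ distinct points of a field with $2^r\in[d,2d)$ elements and keeping one bit of each value. For $u\in\R^d$, the average of $(\theta_j\cdot u)^2$ is $|u|^2$. Expanding the fourth power and then applying H\"older's inequality gives
\begin{equation}
\label{eq:frame}
\sum_{j=1}^M(\theta_j\cdot u)^4\le3M|u|^4,\qquad\sum_{j=1}^M|\theta_j\cdot u|\ge\frac{M|u|}{\sqrt3}.
\end{equation}

Set $s=C_1d^{1/4}\sqrt{\log d}$ for a large universal constant $C_1$. For $1\le j\le M$ and integers $-d^3\le k<d^3$, the \emph{slab} $(j,k)$ is $\{z:k\le\theta_j\cdot z/s<k+1\}$. There are $n=2d^3M\le32d^7$ slabs. Fix a smooth $b:\R\to[-1/2,1/2]$ which equals $-1/2$ on $(-\infty,1/4]$ and $1/2$ on $[3/4,\infty)$. Define $\phi:\R^d\to\R^n$ and, for $g\in\R^n$, the potential $f_g$ by
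\[
\phi_{jk}(z)=b(\theta_j\cdot z/s-k),\qquad f_g(z)=\tfrac34|z|^2+\lambda\ip{g}{\phi(z)},
\]
where $\lambda>0$ is given by
\[
\lambda^2M=8\log\left((2n+1)d^4\right)\le C\log d .
\]
Outside the slab $(j,k)$, the function $\phi_{jk}$ equals $\pm1/2$ and all of its derivatives vanish. Also, $\nabla f_g(0)=0$.

The coefficients are drawn from a planted model, a standard device for random structures \cite{Achlioptas}. Let $(g,X)$ have joint density proportional to $\exp(-|g|^2/2-f_g(x))$, and let $\varpi$ be the law of $g$. Given $g$, the law of $X$ is $\Pi_{f_g}$. Completing the square in $g$ shows that
\begin{equation}
\label{eq:planted}
\xi=g+\lambda\phi(X)\quad\text{is standard Gaussian in $\R^n$ and independent of $X$.}
\end{equation}

\begin{lemma}
\label{lem:hessian}
If $C_1$ is large enough, then $\varpi(f_g\in\F_d)\ge3/4$.
\end{lemma}

\begin{proof}
Define the seminorm
\[
\norm{g}_*=\sup_{z\in\R^d,\,|u|=1}\Big|\sum_{j,k}g_{jk}\,b''(\theta_j\cdot z/s-k)(\theta_j\cdot u)^2\Big| .
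\]
Then $f_g\in\F_d$ whenever $\lambda s^{-2}\norm g_*\le1/2$. For given $z$ and $j$, at most one $k$ contributes, so $\norm{\phi(X)}_*\le CM$.

Since $b''(t)=\int_0^1b'''(r)\one\{r\le t<1\}\,dr$,
\[
\norm\xi_*\le\int_0^1|b'''(r)|\sup_{z,\,|u|=1}\Big|\sum_{j,k}\xi_{jk}\one\{k+r\le\theta_j\cdot z/s<k+1\}(\theta_j\cdot u)^2\Big|\,dr .
\]
Fix $r$. The array of indicators is determined by which of $2n$ closed half-spaces contain $z$, so it takes at most $(2n+1)^{d+1}$ values. At the cost of a factor $2$, the vector $u$ may be restricted to a $1/4$-net of the sphere with at most $9^d$ points. By \eqref{eq:frame}, each of the resulting sums is a centered Gaussian with variance at most $3M$. The standard bound on the maximum of finitely many Gaussians gives $\E\norm\xi_*\le C\sqrt{Md\log d}$. By \eqref{eq:planted},
\[
\lambda s^{-2}\,\E\norm g_*\le Cs^{-2}\left(\lambda\sqrt{Md\log d}+\lambda^2M\right)\le C/C_1^2\le1/8,
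\]
and Markov's inequality completes the proof.
\end{proof}

\subsection{The unresolved increment}

Given a trace $\tau=(x,x',Z)$, call a slab \emph{visited} if it meets $Z$. Define $\chi=\chi(\tau)\in\{-1,0,1\}^n$ and $U_g(\tau)$ by
\[
\chi_{jk}=\left[\phi_{jk}(x')-\phi_{jk}(x)\right]\one\{(j,k)\text{ is not visited}\},
\qquad U_g(\tau)=\lambda\ip g\chi .
\]
If $\chi_{jk}\ne0$, then $\phi_{jk}(x)=-\chi_{jk}/2$. Therefore
\begin{equation}
\label{eq:chi}
U_g(\tau^\dagger)=-U_g(\tau),\qquad\ip{\chi}{\phi(x)}=-|\chi|^2/2 .
\end{equation}
When $f_g\notin\F_d$ a query procedure might not stop, and $\Gamma_{f_g}$ then records only the runs which do.

\begin{lemma}
\label{lem:key}
For every query procedure and every $m\ge1$,
\[
\int\Gamma_{f_g}\left(N=m,\ |\chi|^2\ge Mm,\ U_g\le0\right)\varpi(dg)\le d^{-4m}.
\]
\end{lemma}

\begin{proof}
Run the procedure on $f_g$ from $X$ with an independent seed $\omega$. Repeated queries can be answered from memory, so assume $z_1,\dots,z_N$ are distinct, and set $z_t=z_N$ for $t>N$. Let $I_t$ be the set of slabs which meet $\{z_1,\dots,z_t\}$. Let $\mathcal H_t\subseteq\R^n$ be spanned by the coordinate vectors indexed by $I_t$ together with $\phi(z_1),\dots,\phi(z_t)$, and let $Q_t$ be the orthogonal projection onto $\mathcal H_t$, with $Q_0=0$. Let $\mathcal G_t$ be the sigma algebra generated by $X,\omega,Q_1\xi,\dots,Q_t\xi$.

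Every derivative of $\phi$ of positive order at $z_t$ is supported on $I_t$. So the answer at $z_t$ is determined by $z_t$ and $Q_tg=Q_t\xi-\lambda\phi(X)$. By induction, $z_t$ and $\mathcal H_t$ are $\mathcal G_{t-1}$-measurable. Orthogonal components of a standard Gaussian are independent, so a second induction starting from \eqref{eq:planted} shows that, given $\mathcal G_{t-1}$, the vector $(I-Q_{t-1})\xi$ is standard Gaussian on $\mathcal H_{t-1}^\perp$.

Let $\mathcal L$ be the set of the $2n+1$ multiples of $1/2$ in $[-n/2,n/2]$, and fix $\alpha\in\mathcal L^m$. For $t\le m$, let $B_t$ be the event that the linear system
\begin{equation}
\label{eq:system}
w_{jk}=0\ \text{ for }(j,k)\in I_t,\qquad\ip{w}{\phi(z_i)}=\alpha_i\ \text{ for }i\le t
\end{equation}
has a solution $w\in\R^n$. The system prescribes inner products with a spanning set of $\mathcal H_t$. Hence on $B_t$ it has exactly one solution $w_t\in\mathcal H_t$, and $Q_{t-1}w_t=w_{t-1}$, where $w_0=0$. The events $B_t$ decrease, and both $B_t$ and $w_t$ are $\mathcal G_{t-1}$-measurable. Given $\mathcal G_{t-1}$ and on $B_t$, the increment $\ip{w_t-w_{t-1}}{\xi}$ is a centered Gaussian with variance $|w_t|^2-|w_{t-1}|^2$. Thus
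\[
Y_t^\alpha=\one_{B_t}\exp\left(-\tfrac\lambda2\ip{w_t}{\xi}-\tfrac{\lambda^2}8|w_t|^2\right)
\]
is a supermartingale with $Y_0^\alpha=1$, and $\E\sum_\alpha Y^\alpha_m\le(2n+1)^m$.

Suppose now that $N=m$. Both $x$ and $x'$ were queried, and $\chi$ differs from $\phi(x')-\phi(x)$ only on $I_m$, so $\chi\in\mathcal H_m$. On unvisited slabs $\phi(z_i)$ has entries $\pm1/2$, so $\alpha_i=\ip{\chi}{\phi(z_i)}$ lies in $\mathcal L$. For this $\alpha$, the vector $\chi$ solves \eqref{eq:system} with $t=m$, and hence $w_m=\chi$. By \eqref{eq:planted} and \eqref{eq:chi}, $\lambda\ip\chi\xi=U_g-\lambda^2|\chi|^2/2$. On the event in the statement, it follows that
\[
Y_m^\alpha=\exp\left(-U_g/2+\lambda^2|\chi|^2/8\right)\ge\exp(\lambda^2Mm/8)=(2n+1)^md^{4m}.
\]
Apply Markov's inequality to $\sum_\alpha Y_m^\alpha$.
\end{proof}

\subsection{Proofs of the theorems}

For $f\in\F_d$, integration by parts and the inequality $x\cdot\nabla f(x)\ge|x|^2$ give
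\begin{equation}
\label{eq:moments}
\int|x|^2d\Pi_f\le d,\qquad\int|x|^4d\Pi_f\le d(d+2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Let $T_m$ be the set of traces with $N=m$, $|x|\vee|x'|\le d^2$, and $|x'-x|\ge4sm$. It is invariant under reversal. For a trace in $T_m$ and each $j$, both $x$ and $x'$ lie in slabs of direction $j$, and at least $|\theta_j\cdot(x'-x)|/s-2$ such slabs lie strictly between them. Each of the other $m-2$ queries visits at most one of these. By \eqref{eq:frame},
\[
|\chi|^2\ge\sum_{j=1}^M\left(\frac{|\theta_j\cdot(x'-x)|}{s}-m\right)\ge Mm\left(\frac4{\sqrt3}-1\right)\ge Mm .
\]
Define
\[
r(g)=\sum_{m\ge1}\left[\Gamma_{f_g}(T_m\cap\{U_g\le0\})+d^m\,\Gamma'_{f_g}(T_m\cap\{U_g\le0\})\right].
\]
The factor $d^m$ is included to allow the slack mentioned after the theorem. Lemma~\ref{lem:key}, applied to both procedures, gives $\int r\,d\varpi\le4d^{-3}$. By Markov's inequality and Lemma~\ref{lem:hessian}, there is a $g$ with $f=f_g\in\F_d$ and $r(g)\le8d^{-3}$.

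On $T_m\cap\{U_g\le0\}$ use $\Lambda_f\le\Gamma_f$. On $T_m\cap\{U_g>0\}$ use \eqref{eq:retrace}, noting from \eqref{eq:chi} that the reversal of this set is $T_m\cap\{U_g<0\}$. This gives $\Lambda_f(\bigcup_mT_m)\le r(g)$. By invariance, the $x$- and $x'$-marginals of $\Lambda_f$ are both dominated by $\Pi_f$. So \eqref{eq:moments} shows that traces with $|x|\vee|x'|>d^2$ have accepted flow at most $2d^{-3}$. Therefore $\Lambda_f(|x'-x|\ge4sN)\le10d^{-3}\le d^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Take $f$ from Theorem~\ref{thm:speed} and let $(X_t)$ be the stationary chain. Splitting according to the event in that theorem and using the Cauchy-Schwarz inequality with \eqref{eq:moments}, for $p=1,2$,
\begin{align}
\E|X_1-X_0|^p&\le\left(CK_pd^{1/4}\sqrt{\log d}\right)^p+d^{-1}\left(\E|X_1-X_0|^{2p}\right)^{1/2}\nonumber\\
&\le\left(CK_pd^{1/4}\sqrt{\log d}\right)^p.\label{eq:jump}
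\end{align}
Some coordinate $i$ satisfies $\E|X_{1,i}-X_{0,i}|\le d^{-1/2}\E|X_1-X_0|$. By stationarity and the triangle inequality,
\[
\Delta_t:=\E|X_{t,i}-X_{0,i}|\le CtK_1d^{-1/4}\sqrt{\log d}.
\]

Since $\partial_i^2f\le2$, the conditional density of $x_i$ given the other coordinates is at most $\pi^{-1/2}$, and so is its marginal density. Let $m_i$ be the median of $x_i$, and let $\mu$ be $\Pi_f$ conditioned on $\{x_i>m_i\}$. For every $r>0$,
\[
\mu P_f^t(x_i\le m_i)=2\Prob(X_{0,i}>m_i\ge X_{t,i})\le2(r+\Delta_t/r).
\]
Optimizing in $r$ shows that the total variation distance is at least $1/2-4\sqrt{\Delta_t}$. The density bound also gives
\begin{equation}
\label{eq:spread}
\int x_i\,d\mu-\int x_i\,d\Pi_f=\int|x_i-m_i|\,d\Pi_f\ge\frac{\sqrt\pi}4>\frac25 .
\end{equation}
The means of $x_i$ under $\mu$ and $\mu P_f^t$ differ by at most $2\Delta_t$, and $x\mapsto x_i$ is $1$-Lipschitz. Thus $\W_1(\mu P_f^t,\Pi_f)\ge2/5-2\Delta_t$.
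\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reversible}]
By \eqref{eq:jump}, some coordinate satisfies $\E(X_{1,i}-X_{0,i})^2\le CK_2^2d^{-1/2}\log d$. Its variance is at least $\pi/16$ by \eqref{eq:spread}, because the median minimizes the mean absolute deviation. This bounds the gap. Since $1-r^t\le t(1-r)$ for $r\in[-1,1]$, the spectral theorem gives $\Delta_t^2\le\E(X_{t,i}-X_{0,i})^2\le t\,\E(X_{1,i}-X_{0,i})^2$. The second paragraph of the preceding proof now applies to this coordinate.
\end{proof}

\section{Proofs for Section~\ref{sec:upper}}

Fix $f\in\F_d$. A half-turn or long move is called \emph{ideal} if it uses $H^0$ in place of $H$.

\subsection{Exactness}

\begin{lemma}
\label{lem:exact}
The maps $S$, $H^0$, and $H$ preserve the restriction of $\gamma\otimes\gamma$ to $\Sigma$, and the last two are involutions. The sampler satisfies the hypotheses of Proposition~\ref{prop:involutive}.
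\end{lemma}

\begin{proof}
The maps $O$, $F$, and $(u,p)\mapsto(u,R_up)$ are bijections of $\R^{2d}$ which preserve $\gamma\otimes\gamma$, and $OFO=F$. On the three sets in \eqref{eq:step}, the map $FS$ equals $FO$, the map $(u,p)\mapsto(u,-R_up)$, and the identity, respectively. Each is a measure-preserving involution of its own set. So $S$ preserves the measure and $FSF=S^{-1}$, which gives the claims about $H^0$.

The set on which the reversibility check succeeds is mapped to itself by $\hat H$, and $\hat H$ is an involution there. Partition this set into finitely many measurable pieces according to the sequence of operations used. On each piece $\hat H$ agrees with a fixed measure-preserving bijection of $\R^{2d}$, and the images of the pieces are disjoint. Hence $H$ is a measure-preserving involution.

For a long move with $k$ half-turns, take as auxiliary variables $k$, $v$, and the list $(\zeta_i,p_i,\sigma_i)_{i\le k}$. The $i$th half-turn $H_i$ and the map $R:v\mapsto-v$ are involutions which preserve the joint stationary law of $x$ and these variables. Let $\iota$ reverse the list. It commutes with $R$ and satisfies $\iota H_i\iota=H_{k+1-i}$. Therefore $\iota H_kRH_{k-1}\cdots RH_1$ is a measure-preserving involution, and it may be accepted with probability one. For a short move, the accepted measure given $(y,\zeta)$ is proportional to $(e^{-V(u)}\wedge e^{-V(p)})\gamma(du)\gamma(dp)$, which is symmetric. Include the type of move among the auxiliary variables. None of them requires a query to draw, and adding a query at $x$ completes the verification.
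\end{proof}

\subsection{Estimates for one half-turn}

Fix $y$. In this subsection $\Prob$ and $\E$ refer to the stationary law given $y$, and $\Prob^0$ and $\E^0$ refer to the law under which $\zeta,u,p$ are independent standard Gaussians. Let $\varrho=d\nu/d\gamma$ and $\Xi=|z|^2+|\nabla V(u)|^2$. Since $0\preceq\nabla^2V\preceq I_d$, $|u_+-u|\le\delta|z|$, and $|u_+-u-\delta p|\le\delta^2|z|$,
\begin{equation}
\label{eq:taylor}
|V(u_+)-V(u)-\delta\,p\cdot\nabla V(u)|\le\delta^2\Xi .
\end{equation}

\begin{lemma}
\label{lem:gauss}
The following hold uniformly in $y$ and in unit vectors $\theta\in\R^d$.
\begin{enumerate}
\item[(a)] $\E^0\varrho^{\ell+1}\le2$, and $\E|Y|\le(2\E^0Y^2)^{1/2}$ for every function $Y$ of $(\zeta,u,p)$.
\item[(b)] $\E|\theta\cdot\nabla V(u)|\le Ch$ and $\E\,\Xi^{3/2}\le Cd^{3/2}$.
\item[(c)] $\Prob(|V(u_+)-V(u)|>\delta)\le Ce^{-\ell}$.
\end{enumerate}
\end{lemma}

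\begin{proof}
The stopping rule for $\hat y$ gives $|\bar x-\hat y|\le\eta(1+2h|\zeta|)$. Since
\[
\nabla V(u)=\eta\left[\nabla f(\bar x+\eta u)-\nabla f(\hat y+\eta\zeta)\right],
\]
it follows that $|\nabla V(u)|\le2h(1+|u|+2|\zeta|)$. As $\ell^2h^2=c_0^2/d$, a small enough $c_0$ ensures
\begin{equation}
\label{eq:expmoment}
\E^0\exp\left(8\ell^2|\nabla V(u)|^2\right)\le2 .
\end{equation}

The Maurey-Pisier inequality \cite{Pisier} states that
\[
\int e^{r(V-\int Vd\gamma)}d\gamma\le\int e^{\pi^2r^2|\nabla V|^2/8}d\gamma,\qquad r\in\R .
\]
Jensen's inequality gives $\log\varrho\le\int Vd\gamma-V$. Take $r=-(\ell+1)$, average over $\zeta$, and use \eqref{eq:expmoment} to get the first claim in (a). Then $\E^0\varrho^2\le2$, and the Cauchy-Schwarz inequality gives the second.

For (b), write
\[
\theta\cdot\nabla V(u)=\eta\,\theta\cdot[\nabla f(\bar x+\eta u)-\nabla f(\hat y+\eta u)]+\eta\,\theta\cdot[\nabla f(\hat y+\eta u)-\nabla f(\hat y+\eta\zeta)].
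\]
The first term is at most $2h(1+2h|\zeta|)$ in absolute value. Under $\Prob^0$, the second is the difference of two independent copies of a $2h$-Lipschitz function of a standard Gaussian, so its second moment is at most $8h^2$. Now apply (a). The bound on $\Xi$ also follows from (a), since $\E^0\Xi^3\le Cd^3$.

By \eqref{eq:taylor}, the event in (c) requires $|p\cdot\nabla V(u)|>1/2$ or $\Xi>\ell d^2/(2\pi)$. Integrating over $p$ in \eqref{eq:expmoment} shows that $\E^0e^{\pm4\ell p\cdot\nabla V(u)}\le2$, so the first event has $\Prob^0$-probability at most $4e^{-2\ell}$. Since $\E^0e^{\Xi/8}\le2^d$, the second has $\Prob^0$-probability at most $e^{-2\ell}$. Apply (a) once more.
\end{proof}

Write $z_i=(u_i,p_i)=S^iz$ and $\sigma_i=L-V(u_i)$. By Lemma~\ref{lem:exact}, each $(\zeta,z_i,\sigma_i)$ has the law of $(\zeta,z,\sigma)$.

\begin{lemma}
\label{lem:cost}
In stationarity, $\Prob(H(z)\ne H^0(z))\le CJe^{-\ell}$. After averaging over $y$, the expected number of queries in a half-turn is at most $C\ell$.
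\end{lemma}

\begin{proof}
Consider the event that $|V(u_+)-V(u)|\le\delta$ at each of the points $S^iz$ and $S^iH^0z$ with $i<J$. By Lemma~\ref{lem:gauss}(c), it fails with probability at most $CJe^{-\ell}$. On this event, if $1\le k\le\sigma_i/(2\delta)$ and $i+k\le J$, then induction shows that none of $z_i,\dots,z_{i+k-1}$ is blocked and that their slacks lie in $[\sigma_i/2,3\sigma_i/2]$. So $O^kz_i=z_{i+k}$, and $\hat H(z)=H^0(z)$. The same holds starting from $H^0z$, so the check succeeds and $H(z)=H^0(z)$.

Each round uses a bounded number of queries. On the same event, a round which starts at $z_i$ and is not the last covers $k\ge1\vee\sigma_i/(4\delta)$ steps, whose starting slacks are at most $3\sigma_i/2$. Hence $\sum_{j=i}^{i+k-1}(1\wedge6\delta/\sigma_j)\ge1$, and the number of rounds is at most $1+\sum_{j<J}(1\wedge6\delta/\sigma_j)$. Each $\sigma_j$ is standard exponential, so this has expectation at most $1+CJ\delta\log J\le C\ell$. The same bound applies to the reverse run. Off the event there are at most $2J$ rounds, which contributes at most $CJ^2e^{-\ell}\le C$.

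Finally, $|y_k-y_{k-1}|\le(2h)^k|y|$, and $|y|$ has stationary mean at most $\sqrt{2d}$ by \eqref{eq:moments}. By Markov's inequality, the expected number of queries used to find $\hat y$ is at most $2+\sum_{k\ge2}(2h)^k\sqrt{2d}/\eta\le C$.
\end{proof}

The next estimate says that, in every fixed direction, an ideal half-turn nearly reflects $x$ through its conditional mean.

\begin{lemma}
\label{lem:reflect}
If $x'$ is the result of an ideal half-turn, then for every $y$ and every unit vector $\theta$,
\[
\Var(\theta\cdot(x+x')\mid y)\le Ch^2\sqrt\ell .
\]
\end{lemma}

\begin{proof}
Recall that $\sigma$ is standard exponential and independent of $(\zeta,z)$. By \eqref{eq:taylor}, given $(\zeta,z)$, the point $z$ is blocked with probability at most $\delta|p\cdot\nabla V(u)|+\delta^2\Xi$. Replacing $p$ by $-R_up$ changes neither $p\cdot\nabla V(u)$ nor $\Xi$. So the third case of \eqref{eq:step} requires $\sigma$ to lie in an interval of length at most $2\delta^2\Xi$.

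The seminorm $|z|_\theta=[(\theta\cdot u)^2+(\theta\cdot p)^2]^{1/2}$ is preserved by $O$, and
\[
|Sz-Oz|_\theta\le\one\{\text{blocked}\}\left(\delta|z|+2|p\cdot n_u||\theta\cdot n_u|\right)+2|p|\one\{\text{third case}\}.
\]
Take expectations. The leading term is $2\delta\,\E[(p\cdot n_u)^2|\theta\cdot\nabla V(u)|]=2\delta\,\E|\theta\cdot\nabla V(u)|$, and the others are at most $C\delta^2\E\,\Xi^{3/2}$. By Lemma~\ref{lem:gauss}(b) and $\delta d^{3/2}\le Ch$, this gives $\E|Sz-Oz|_\theta\le C\delta h$. Since $O^J=-I$,
\[
z_J+z_0=\sum_{i<J}O^{J-1-i}(Sz_i-Oz_i).
\]
Thus $Y=\theta\cdot(u_0+u_J)$ satisfies $\E|Y|\le Ch$.

By Lemma~\ref{lem:gauss}(a), $\Prob(|\theta\cdot u|>r)\le2e^{-r^2/4}$, and the same holds for $u_J$. Splitting at $|Y|=C\sqrt\ell$ gives $\E Y^2\le Ch\sqrt\ell+Ce^{-\ell}\le Ch\sqrt\ell$. Finally, $\theta\cdot(x+x')=2\theta\cdot\bar x+\eta Y$, and $\theta\cdot\bar x$ is a $2h\eta$-Lipschitz function of $\zeta$, with variance at most $4h^3$.
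\end{proof}

\subsection{A Poincar\'e inequality}

Norms and inner products are now those of $L^2$ for the stationary law of $(x,y)$. Let $\Ex$ and $\Ey$ be conditional expectation given $x$ and given $y$. Let $\opT$ be the Markov operator of the ideal half-turn, and let $\opR$ be composition with $(x,y)\mapsto(x,2x-y)$. Both are self-adjoint contractions, and
\[
\opR^2=I,\qquad\opR\Ex=\Ex\opR=\Ex,\qquad\opT\Ey=\Ey\opT=\Ey .
\]
The Dirichlet form of a move $x\to x'$ is $\frac12\E(g(x')-g(x))^2$ in stationarity. Write $\Dir_0$ for that of the ideal long move. The following proof is a resolvent form of the hypocoercivity method \cite{DMS}, which was adapted to proximal half-turns in \cite{ProxBPS}.

\begin{lemma}
\label{lem:poincare}
If $g=g(x)$ is square integrable with mean zero, then
\[
\norm g^2\le C\sqrt\ell\left(\Dir_0(g)+\norm{g-\Ey g}^2\right).
\]
\end{lemma}

\begin{proof}
Let $\tilde g=\eta\sum_{k\ge0}(1-\eta)^k(\opT\opR)^kg$. Since $\opR g=g$, the ideal long move sends $g$ to $\Ex\tilde g$, so $\Dir_0(g)=\ip{g-\tilde g}{g}$. Also,
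\begin{equation}
\label{eq:resolvent}
(1-\eta)(\tilde g-\opT\opR\tilde g)=\eta(g-\tilde g).
\end{equation}
As $\opT\opR$ is a contraction, \eqref{eq:resolvent} gives $\ip{g-\tilde g}{\tilde g}\ge0$. Hence $\norm{g-\tilde g}^2\le\Dir_0(g)$.

The law of $y$ has a smooth potential $f_h$ with $\nabla^2f_h\succeq(1+h)^{-1}I_d$ \cite[Proposition 2.1]{ProxBPS}, and differentiating its density gives $\Ey x=y-h\nabla f_h(y)$. Let $\A=-\Delta+\nabla f_h\cdot\nabla$. For $\psi\in C_c^\infty(\R^d)$, regarded as a function of $y$, the integrated Bochner formula gives
\begin{equation}
\label{eq:bochner}
\norm{\A\psi}^2\ge\norm{\nabla^2\psi}^2+\tfrac12\norm{\nabla\psi}^2,
\end{equation}
with the Frobenius norm on matrices. The operator $\A$ is essentially self-adjoint on $C_c^\infty$ and its kernel consists of the constants \cite[Chapter 3]{BGL}. So the functions $\A\psi$ are dense among mean-zero square integrable functions of $y$.

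Define
\[
\varphi(x,y)=(y-x)\cdot\nabla\psi(y)-h\Delta\psi(y).
\]
For fixed $x$, let $\psi_k$ be the component of Hermite degree $k$ of $v\mapsto\psi(x+\eta v)$. Then $\varphi=\sum_kk\psi_k$ and $\opR\psi_k=(-1)^k\psi_k$, while
\[
\sum_kk\norm{\psi_k}^2=h\norm{\nabla\psi}^2,\qquad\sum_kk(k-1)\norm{\psi_k}^2=h^2\norm{\nabla^2\psi}^2 .
\]
Since $k^2\le2k(k-1)$ for even $k$, \eqref{eq:bochner} implies
\begin{equation}
\label{eq:phi}
\Ex\varphi=0,\qquad\norm\varphi\le C\eta\norm{\A\psi},\qquad\norm{\varphi+\opR\varphi}\le Ch\norm{\A\psi}.
\end{equation}
Next, $\Ey\varphi=h\A\psi$, so $\varphi+\opT\varphi=2h\A\psi+r$, where
\[
r=-\nabla\psi(y)\cdot\E\left[x+x'-2\Ey x\mid x,y\right].
\]
Here $\Ey r=0$. Jensen's inequality, Lemma~\ref{lem:reflect}, and \eqref{eq:bochner} give $\norm r\le Ch\ell^{1/4}\norm{\A\psi}$. Thus the function
\[
\Psi=\opR\varphi-\opT\varphi=(\varphi+\opR\varphi)-2h\A\psi-r
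\]
satisfies $\norm\Psi\le Ch\ell^{1/4}\norm{\A\psi}$ and
\[
\ip g\Psi=-2h\ip{\Ey g}{\A\psi}-\ip{g-\Ey g}{r}.
\]
On the other hand, $\opR\Psi=\varphi-\opR\opT\varphi$, so
\[
\ip g\Psi=\ip{g}{\opR\Psi}=\ip{g-\tilde g}{\opR\Psi}+\ip{\tilde g-\opT\opR\tilde g}{\varphi}.
\]
By \eqref{eq:resolvent} and \eqref{eq:phi}, the right side is at most $Ch\ell^{1/4}\norm{g-\tilde g}\norm{\A\psi}$ in absolute value. Comparing the two expressions for $\ip g\Psi$,
\[
|\ip{\Ey g}{\A\psi}|\le C\ell^{1/4}\left(\Dir_0(g)^{1/2}+\norm{g-\Ey g}\right)\norm{\A\psi}.
\]
Let $\A\psi$ tend to $\Ey g$, and use $\norm g^2=\norm{\Ey g}^2+\norm{g-\Ey g}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The sampler is reversible and Metropolized by Lemma~\ref{lem:exact}. A long move has at most $\eta^{-1}$ half-turns on average, and each starts in stationarity. A short move needs $\hat y$ and a bounded number of further queries. By Lemma~\ref{lem:cost}, the expected cost of an iteration is at most $C\ell/\eta\le Cd^{1/4}\ell^{3/2}$. Proposition~\ref{prop:involutive} gives the same bound for $K_1$.

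Let $g=g(x)$ be bounded with mean zero, and let $\Dir_1$ and $\Dir_2$ be the Dirichlet forms of the long and short moves. Run the long move and the ideal long move with the same auxiliary variables. By Lemma~\ref{lem:cost}, they differ with probability at most $C\eta^{-1}Je^{-\ell}$. So
\[
\Dir_0(g)\le\Dir_1(g)+C\eta^{-1}Je^{-\ell}\norm g_\infty^2 .
\]
Given $(y,\zeta)$, the accepted measure of the short move is $\nu(du)\nu(dp)/[\varrho(u)\vee\varrho(p)]$. Lemma~\ref{lem:gauss}(a) gives $\Prob(\varrho(u)>e)\le2e^{-\ell}$. Restricting to $\varrho(u)\vee\varrho(p)\le e$ therefore yields
\[
\norm{g-\Ey g}^2\le e\,\Dir_2(g)+8e^{-\ell}\norm g_\infty^2 .
\]
The Dirichlet form of $P_f$ is $\Dir=(\Dir_1+\Dir_2)/4$. For large $C_0$, Lemma~\ref{lem:poincare} now gives
\[
\Dir(g)\ge c\,\ell^{-1/2}\norm g^2-e^{-\ell/2}\norm g_\infty^2 .
\]

Let $g_t=d(\mu P_f^t)/d\Pi_f-1$. By reversibility, $g_{t+1}=P_fg_t$, and $\norm{g_t}_\infty\le\beta$. The chain is lazy, so its spectrum lies in $[0,1]$ and
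\[
\norm{g_{t+1}}^2\le\norm{g_t}^2-\Dir(g_t)\le(1-c\,\ell^{-1/2})\norm{g_t}^2+\beta^2e^{-\ell/2}.
\]
Hence $\norm{g_t}^2\le\beta^2(e^{-ct/\sqrt\ell}+C\sqrt\ell\,e^{-\ell/2})$, which is at most $\varepsilon^2$ for $t\ge C\ell^{3/2}$. The total variation distance is at most $\norm{g_t}$.
\end{proof}

\end{document}
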